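\documentclass[a4paper,11pt]{amsart}
\usepackage{mathptmx}

\title[Equivariant three-fold divisorial contractions]{Equivariant three-fold\\ divisorial contractions to points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\begin{abstract}
Over any field of characteristic zero and with any finite group action, a three-fold divisorial contraction to a point is a weighted blow-up in a cyclic quotient of a smooth five-fold.
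\end{abstract}

\maketitle

This note describes the three-fold divisorial contractions to points which occur in the minimal model program with a finite group action or over a non-closed field. Over $\bC$ and for a prime exceptional divisor, Kawakita \cite{K12} proved that a contraction to a non-Gorenstein point is a weighted blow-up in a cyclic quotient of a smooth five-fold, building on \cite{H99}, \cite{H00}, \cite{H05}, \cite{K05}, \cite{Km96}. By his earlier work and that of Yamamoto \cite{Y18}, the same holds at a Gorenstein point, apart from the case of a c$D$ or c$E$ point with discrepancy one; see \cite[Theorem 3.5.8]{K24}. That case is the subject of Hayakawa's unpublished manuscripts \cite{H}. All these results assume the exceptional divisor to be geometrically irreducible, which the equivariant program does not guarantee. We treat every point and every discrepancy without this assumption.

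\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic zero and $G$ a finite group. Let $f\colon Y\to X$ be a three-fold $G$-divisorial contraction over $k$ whose exceptional divisor $E$ contracts to a point $P$ of index $n\ge1$. Then $f$ is a weighted blow-up of the formal germ $P\in X$ embedded into $\bA^l_k/\mu_n$ with $l\le5$. The orbifold coordinates are defined over $k$, and those of each weight span a $G$-stable space. Moreover $E$ has at most five geometric components.
\end{theorem}

Both bounds are attained, as we show in Remark \ref{rmk:examples}. We do not list which of the weighted blow-ups are terminal.

Like \cite{K05} and \cite{K12}, we study the graded ring attached to $E$, but we do not compute its Hilbert function. We observe instead that on a Gorenstein singularity which is not a hypersurface, all Jacobian determinants lie in the square of the maximal ideal. Together with a Du Val member of $|-K_Y|$, this pins down the ring. For prime $E$ such a member is given by Kawakita's general elephant theorem, which we extend to reducible $E$ in Lemma \ref{lem:elephant}. The device of taking a factor of an initial form as a fifth coordinate comes from \cite{H00}, \cite{K05}, \cite{K12}, and is developed for contractions to curves in \cite{CCC}.

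\medskip
A \emph{$G$-divisorial contraction} to a point is a $G$-equivariant projective birational morphism $f\colon(Y\supset E)\to(X\ni P)$ of terminal three-folds over $k$ such that $-K_Y$ is $f$-ample, the exceptional locus $E$ is a divisor mapped to the $k$-point $P$, and $G$ permutes the components of $E$ transitively. Until Remark \ref{rmk:examples}, $k$ is algebraically closed. Results over $\bC$ are used through the Lefschetz principle.

Let $P\in X$ be a terminal three-fold point of index $n$. We say that distinct divisors $E_1,\ldots,E_m$ over $X$ with centre $P$ are \emph{conjugate} if they are permuted transitively by a group of ring automorphisms of $\cO_{X,P}$ which map $k$ onto itself. They then have a common discrepancy $\alpha$. We write the local ring of the index-one cover $X^\sharp$ as
\begin{align*}
O=\bigoplus_{j\in\bZ/n}O_j,\qquad O_j=\cO_{X,P}(-jK_X),
\end{align*}
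and call the elements of the $O_j$ semi-invariant. A non-zero $h\in O_j$ has $\ord_{E_i}h\in j\alpha+\bZ$. We set $\ord h:=\min_i\ord_{E_i}h$, $O_j^d:=\{h\in O_j\mid\ord h\ge d\}$ and
\begin{align*}
R:=\bigoplus_{(d,j)\in\Lambda}O_j^d/O_j^{d+1},\qquad\Lambda:=\{(d,j)\in\bQ\times\bZ/n\mid d\equiv j\alpha\ \textrm{mod}\ \bZ\}.
\end{align*}
The number $d$ is called the degree. If the classes of semi-invariants $x_1,\ldots,x_l$ generate $R$, then the completion of $O_j^d$ consists of the series in the $x_i$ of character $j$ and of weighted order $\ge d$, for $\wt x_i=\ord x_i$. Hence $\Proj\bigoplus_{d\ge0}O_0^d$ is the weighted blow-up of $X\subset\bA^l/\mu_n$ with these weights. Our task is thus to prove the following theorem, in which a smooth point counts as Du Val.

\begin{theorem}\label{thm:ring}
Let $E_1,\ldots,E_m$ be conjugate. Suppose that some $S\in|-K_X|$ is Du Val at $P$ and has $\ord_{E_i}S=\alpha$ for all $i$. Then $m\le5$, and the formal germ $P\in X$ has one of the following expressions, in which $R$ is the quotient of the polynomial ring by the initial forms of the equations.
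\begin{enumerate}
\item\label{itm:four}
$(\phi=0)\subset\bA^4_{xyzs}/\mu_n$ with $\wt(x,y,z,s)=(w_x,w_y,w_z,\alpha)$, where $\phi$ has weighted order $w_x+w_y+w_z-1$.
\item\label{itm:five}
$(F(x,y,z,s)-u=x^2+\psi(x,y,z,s,u)=0)\subset\bA^5_{xyzsu}/\mu_n$ with
\begin{align*}
\wt(x,y,z,s,u)=(w_y+w_z,\,w_y,\,w_z,\,\alpha,\,e+1),
\end{align*}
where $F$ is weighted homogeneous of weight $e$ and $x^2+\psi$ has weighted order $2(w_y+w_z)$.
\end{enumerate}
This weighted blow-up has exceptional divisor $\sum_iE_i$.
\end{theorem}

Terminality of the blow-up is not assumed here, so we also obtain a statement on divisors which need not come from any divisorial contraction.

\begin{corollary}\label{cor:small}
The hypothesis of Theorem \textup{\ref{thm:ring}} on $S$ holds whenever $\alpha\le1$. In particular, every divisor of discrepancy at most one whose centre is a terminal three-fold point is the exceptional divisor of a weighted blow-up as in Theorem \textup{\ref{thm:ring}}.
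\end{corollary}

\begin{proof}
There is an $S\in|-K_X|$ through $P$ which is Du Val \cite[(6.4)]{R87}. The pair $(X,S)$ is plt by inversion of adjunction, and is canonical since $K_X+S$ is Cartier. So $\alpha-\ord_{E_i}S$ is an integer in $[0,1)$.
\end{proof}

\medskip
We first construct the model. Let $(V,H)$ be a klt pair and $D_1,\ldots,D_l$ divisors of discrepancy zero with respect to it, whose centre is one closed point. By \cite[Corollaries 1.4.3, 1.3.2]{BCHM}, we can extract exactly the $D_i$ and then pass to the ample model of $-\sum D_i$ over $V$. We call the result
\begin{align}\label{eqn:model}
\Proj\bigoplus_{d\ge0}\{h\in\cO_V\mid\ord_{D_i}h\ge d\ \textrm{for all $i$}\}
\end{align}
the \emph{model} of the $D_i$. Its exceptional locus is the sum of those $D_i$ which are not contracted, and this sum is non-zero, $\bQ$-Cartier and anti-ample.

In the setting of Theorem \ref{thm:ring}, a general $s\in O_1^\alpha$ defines a surface with the properties of $S$, and we take $S=(s=0)$. Half the sum of two such surfaces serves as $H$. Let $f\colon Y\to X$ be the model of $E_1,\ldots,E_m$. No $E_i$ is contracted, by conjugacy. Thus $K_Y=f^*K_X+\alpha E$ with $E=\sum E_i$. The strict transform $S_Y$ satisfies $K_Y+S_Y=f^*(K_X+S)$, so $(Y,S_Y)$ is plt and $S_Y$ is normal. As $S$ is Du Val, the different on $S_Y$ vanishes. Hence $S_Y\to S$ is crepant, and $Y$ is smooth at the generic point of every curve in $S_Y$.

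Consider the finitely generated $\cO_{X,P}$-algebra
\begin{align*}
A:=\bigoplus_{(d,j)\in\Lambda}O_j^d\,t^{-d}\subset O[t^{\pm1/n}],\qquad A/tA=R.
\end{align*}
Let $\omega$ be a generator of $\omega_{X^\sharp}$ such that $\omega/s$ is invariant.

\begin{lemma}\label{lem:Gorenstein}
\begin{enumerate}
\item\label{itm:vanishing}
For $\lambda=(d,j)\in\Lambda$, the divisor $L_\lambda:=-jK_Y-(d-j\alpha)E$ satisfies $f_*\cO_Y(L_\lambda)=O_j^d$ and $R^1f_*\cO_Y(L_\lambda)=0$.
\item
$R$ is reduced and Cohen--Macaulay.
\item
$A$ is normal and Gorenstein, and $\Omega:=t^{-\alpha-1}dt\wedge\omega$ generates $\omega_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equality is the definition of $O_j^d$. The sheaf $\cO_Y(L_\lambda)$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}, and $L_\lambda\equiv-dE$. For $d\ge-\alpha$ all its higher direct images are zero by Kawamata--Viehweg vanishing. For $d\le0$, the group $H^1_E(\cO_Y(L_\lambda))$ is dual to $R^2f_*\cO_Y(K_Y-L_\lambda)=0$, while $H^1(Y\setminus E,\cO_Y(L_\lambda))=H^2_P(O_j)=0$. This proves (\ref{itm:vanishing}).

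It follows that $R_\lambda=H^0(\cQ_\lambda)$ for the Cohen--Macaulay sheaf $\cQ_\lambda:=\cO_Y(L_\lambda)/\cO_Y(L_\lambda-E)$, and that $H^1(\cQ_\lambda)=0$ for $d\ge-\alpha-1$. Serre duality on $E$ exchanges the degrees $d$ and $-\alpha-1-d$, so $H^1(\cQ_\lambda)=0$ for all $\lambda$. Hence $R$ is Cohen--Macaulay. It is reduced since its nilradical is homogeneous and $\ord h^l=l\ord h$.

$\Spec A[t^{-1}]$ is a free $\mu_n$-quotient of $X^\sharp\times\mathbb{G}_m$, on which $\Omega$ is a generator. So $A$ is normal and Cohen--Macaulay, and it remains to examine $\Omega$ along $t=0$. Over the generic point of $E_i$, $\Spec A$ is a torsor under the group with character group $\Lambda$, and a local equation of $E_i$ is $t\tau$ with a unit $\tau$. We have $\Omega=-st^{-\alpha}\,d\tau/\tau\wedge\omega/s$. Here $st^{-\alpha}$ is a unit and $\omega/s$ generates $\omega_Y$, so $\Omega$ is a generator.
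\end{proof}

From now on we replace $O$ by its completion, which does not change $R$, and use continuous differentials. A coordinate $h$ of weight $d$, the element $ht^{-d}\in A$ and its class in $R$ are denoted by the same letter. A \emph{component} means an irreducible component of $\Spec R$. For $h_1,h_2,h_3\in A$ we set
\begin{align*}
J(h_1,h_2,h_3):=dt\wedge dh_1\wedge dh_2\wedge dh_3/\Omega\in A.
\end{align*}
At the generic point of a component, $\Spec A$ is smooth and $t$ is a uniformiser. Hence $J(h_1,h_2,h_3)$ is non-zero on the component exactly when the $h_i$ are algebraically independent on it. It vanishes to order at least two if their transcendence degree there is at most one.

We need three general lemmas. For a power series $h$, we write $\wt h$ for its weighted order and $h_d$ for its part of weight $d$.

\begin{lemma}\label{lem:criterion}
Let $x_1,\ldots,x_l\in O$ be semi-invariants with positive weights such that $\ord x_i-\wt x_i\in\bZ_{\ge0}$. Let $I\subset k[x_1,\ldots,x_l]$ be generated by the initial forms of some semi-invariant relations among them. Suppose that $k[x_1,\ldots,x_l]/I\to R$ is injective. Then these relations generate the kernel of $k[[x_1,\ldots,x_l]]\to O$, and every semi-invariant $h$ in the image is represented by a series of weighted order $\ord h$. If the image is $O$, then $R=k[x_1,\ldots,x_l]/I$.
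\end{lemma}

\begin{proof}
The initial form of any semi-invariant relation lies in $I$, which gives the first assertion by successive approximation. For $h\neq0$, choose a representative of the largest weighted order. Its initial form is not in $I$, so it is non-zero in $R$.
\end{proof}

The next lemma rests on the formula of Ang\'eniol and Lejeune-Jalabert \cite{AL89} for the fundamental class.

\begin{lemma}\label{lem:Jacobian}
Let $(B,\fm)$ be a reduced Gorenstein complete local $k$-algebra with residue field $k$, of dimension $d$ and of embedding dimension $d+c$ with $c\ge2$. Then the natural map $\Omega^d_B\to\omega_B$ has image in $\fm^2\omega_B$.
\end{lemma}

\begin{proof}
Write $B=D/I$, where $D$ is a power series ring in $d+c$ variables and $I\subset\fm_D^2$. Let $M_1,\ldots,M_c$ be the matrices of a minimal free resolution of $B$ over $D$. Its first and last modules have rank one. The entries of $M_1$ generate $I$, and so do those of $M_c$, because $\Ext^c_D(B,D)\simeq B$. As $c\ge2$, the $c$-form $\theta:=dM_1\cdots dM_c$ has coefficients in $\fm_D^2$.

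Up to sign, the $dM_i$ represent the Atiyah class of the $D$-module $B$, and $\theta$ represents its $c$-th power in $\Ext_D^c(B,B\otimes\Omega_D^c)=\Ext_D^c(B,\Omega_D^c)$. This class is independent of the resolution and commutes with localisation. At a generic point of $\Spec B$, the Koszul complex of generators $g_1,\ldots,g_c$ of $I$ gives $\pm c!\,dg_1\wedge\cdots\wedge dg_c$. Therefore the map $\Omega_D^d\to\omega_B=\Ext_D^c(B,\Omega_D^{d+c})$ given by wedging with $\pm\theta/c!$ agrees generically with the natural one. They agree everywhere since $\omega_B$ is torsion-free.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $\bar\phi\in k[[x,y,z]]$ define a singular Du Val point.
\begin{enumerate}
\item\label{itm:list}
If the quadratic part of $\bar\phi$ is $x^2$, then $\bar\phi$ contains one of $z^3$, $yz^2$, $y^2z$, or it contains $y^3$ together with one of $z^4$, $z^5$, $yz^3$, $xz^2$.
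\item\label{itm:low}
For any weights $w_x\ge w_y\ge w_z>0$, $\bar\phi$ contains a monomial of degree at most five and of weight less than $w_x+w_y+w_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(\bA^3,(\bar\phi=0))$ is plt, so $\wt\bar\phi$ is always less than the sum of the weights. The weights $(2,1,1)$ and $(3,2,1)$ give (\ref{itm:list}). In (\ref{itm:low}) a quadratic monomial works unless the quadratic part is a multiple of $x^2$ and $w_x\ge w_y+w_z$. In that case each of $z^3$, $yz^2$, $y^2z$ works, $y^3$ works if $w_y<2w_z$, and each of $z^4$, $z^5$, $yz^3$, $xz^2$ works if $w_y\ge2w_z$.
\end{proof}

\medskip
We shall now choose coordinates. The element $s$ is non-zero on every component, so it is a non-zero-divisor in $R$. A bar denotes reduction modulo $s$. The ring $(\bar O,\fn)$ is that of the Du Val surface $S^\sharp$ covering $S$. We give it the quotient filtration, with order function $o$. Its graded ring is $T:=R/sR$, and $B:=A/sA$ is a subring of $\bar O[t^{\pm1/n}]$.

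If $S^\sharp$ is smooth, then $O=k[[s,y,z]]$ with semi-invariants $y,z$ of orders $w_y,w_z>0$. The element $J(s,y,z)\in A$ is a unit multiple of $t^{1-w_y-w_z}$. The exponent is a non-negative integer, so it is zero. Thus $s,y,z$ are algebraically independent in $R$, and $R=k[s,y,z]$ by Lemma \ref{lem:criterion}. This is the case (\ref{itm:four}) with $\phi=x$ and $m=1$.

Henceforth $S^\sharp$ is singular. Take semi-invariants $x,y,z\in O$ giving a basis of $\fn/\fn^2$ compatible with the induced filtration, whose orders $w_x\ge w_y\ge w_z$ equal their levels in this filtration. For a semi-invariant $h\in\fn$, we then have
\begin{align}\label{eqn:adapted}
o(h)\le w_x\ \ (\textrm{resp.}\ w_y,\ w_z)\quad\textrm{if the linear part of $h$ involves $x$ (resp.\ $y$, $z$)}.
\end{align}
Write $O=k[[x,y,z,s]]/(\phi)$ with $\phi$ semi-invariant, and set $w:=w_x+w_y+w_z$. Up to a unit, $\omega$ equals $ds\wedge dy\wedge dz/\partial_x\phi$. Since $\omega/s$ is invariant, $\phi$ has the character of $xyz$, so every monomial in $\phi$ has weight in $w+\bZ$. Moreover
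\begin{align}\label{eqn:J}
J(s,y,z)=(\textrm{unit})\cdot t^{1-w_y-w_z}\partial_x\phi\qquad\textrm{in $O[t^{\pm1/n}]$},
\end{align}
and similarly for the other triples of coordinates.

We take $(s,y,z)$ general among the triples in $A$ of the same $\Lambda$-degrees. This is allowed because the requirements so far are open conditions on a finite jet. The automorphisms permuting the $E_i$ lift to graded automorphisms of $A$ which fix $t$ and preserve $\Omega$ up to a unit. Together with the group defining the grading, they permute the components transitively. So an open condition on the triple which can be met on one component is met by a general triple on all components. We use this in two ways.
\begin{itemize}
\item[(G1)]
The order $\kappa\ge0$ of vanishing of $J(s,y,z)$ is the same along all components.
\item[(G2)]
If $\kappa=1$, then $s,y,z,J(s,y,z)/t$ have transcendence degree three either on all components or on none.
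\end{itemize}

\begin{lemma}\label{lem:dichotomy}
If $T$ is generated by three elements, then the case \textup{(\ref{itm:four})} holds and $m\le5$. Otherwise the quadratic part of $\bar\phi$ is $x^2$ up to a constant, and $w_x\ge w_y+w_z$.
\end{lemma}

\begin{proof}
By (\ref{eqn:adapted}), $x,y,z$ are part of a minimal system of generators of $T$. In the first case $x,y,z,s$ therefore generate $R$, the filtration on $O$ is the one given by the weights, and $R=k[x,y,z,s]/(\phi_d)$ with $d=\wt\phi$. By (\ref{eqn:J}), the four Jacobians of the coordinates are $t^{d+1-w}$ times elements which reduce to the partial derivatives of $\phi_d$, up to constants. On a component, some Jacobian is non-zero, and so is some partial derivative since $R$ is reduced. Hence $d=w-1$. By Lemma \ref{lem:monomial}(\ref{itm:low}), $\phi_d$ contains a monomial of degree at most five, so it has at most five factors.

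In the second case, $B$ is a Gorenstein domain whose canonical module is generated by the residue of $\Omega/s$. Let $\fm$ be the maximal ideal generated by $t$ and the elements of positive degree. Reduction modulo $\fn$ maps $B$ onto $k[t]$, so $t\notin\fm^2$, and $B$ has embedding dimension at least five at $\fm$. Lemma \ref{lem:Jacobian} and (\ref{eqn:J}) give $t^{1-w_y-w_z}\partial_x\bar\phi\in\fm^2$. Thus $\partial_x\bar\phi$ is the sum of an element of $\fn^2$ and an element of order at least $w_y+w_z=w-w_x$. The analogous statements hold for $\partial_y\bar\phi$ and $\partial_z\bar\phi$. By (\ref{eqn:adapted}), every quadratic monomial in $\bar\phi$ has weight at least $w$. Only $x^2$ can satisfy this, and then $2w_x\ge w$.
\end{proof}

We are left with the second case of Lemma \ref{lem:dichotomy}. By Weierstrass preparation we may write
\begin{align*}
\phi=x^2+px+g,\qquad p,g\in k[[s,y,z]].
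\end{align*}
Set $N:=2(w_y+w_z)$. As $2w_x\in w+\bZ$, every monomial in $\phi$ has weight in $N+\bZ$. By (\ref{eqn:J}) and (G1),
\begin{align}\label{eqn:kappa}
\ord_{E_i}(2x+p)=w_y+w_z-1+\kappa\qquad\textrm{for all $i$}.
\end{align}
We divide the argument according to $\kappa$, ignoring non-zero constant factors.

\begin{lemma}\label{lem:zero}
If $\kappa=0$, then the case \textup{(\ref{itm:five})} holds and $m=1$.
\end{lemma}

\begin{proof}
The elements $s,y,z$ are algebraically independent on every component, so $\ord_{E_i}=\wt$ on the semi-invariants in $k[[s,y,z]]$. By (\ref{eqn:kappa}) and $g=-x(x+p)$, we get $\wt p=w_y+w_z-1$ and $\wt g=w-1$. Hence $\wt\phi=w-1$ and
\begin{align*}
\phi_{w-1}=hF,\qquad F=p'x+g',
\end{align*}
with $h,p',g'\in k[s,y,z]$ and with $p',g'$ co-prime. The polynomial $F$ is irreducible and vanishes in $R$, so $R':=k[x,y,z,s]/(F)$ injects into $R$ by dimension. The polynomial $p'$ is not constant by (\ref{eqn:adapted}). Neither is $h$, as otherwise $R=R'$ by Lemma \ref{lem:criterion} and $T$ would have three generators. Also $\bar h\bar F\neq0$ by Lemma \ref{lem:monomial}(\ref{itm:low}). Therefore
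\begin{align}\label{eqn:h}
w_z\le\wt h<w_y+w_z-1,\qquad w_y>1.
\end{align}

We claim that the non-negative integer $\delta:=w-N$ is zero and that the cone $\Gamma:=(h=F=\phi_w=0)\subset\bA^4$ has dimension at most one. Once $\delta=0$, $\phi_w$ contains $x^2$, and either of the following conditions implies $\dim\Gamma\le1$.
\begin{itemize}
\item[(a)]
$\bar h$ is one of $y,z$, and $\bar F$ is congruent modulo $\bar h$ to a power of the other.
\item[(b)]
$\bar h$ is one of $y,z$, and $\bar\phi_w$ is irreducible modulo $\bar h$.
\end{itemize}
Indeed, under (a), $\Gamma$ meets $s=0$ only at the origin. Under (b), $(h=0)$ is an affine space on which $\phi_w$ is irreducible of degree two in $x$, while $F$ is non-zero of degree at most one in $x$.

We apply Lemma \ref{lem:monomial}(\ref{itm:list}). The monomials $z^3$ and $yz^2$ have weight at most $N-w_y<w-1$, so they do not appear in $\bar\phi$. If $y^2z$ appears, then its weight $N-w_z$ forces $w_z=1$ and $\delta=0$. It lies in $\bar h\bar F$, and $\wt h<w_y$ by (\ref{eqn:h}). So $\bar h=z$ and $\bar F\equiv y^2$ modulo $z$, which is (a).

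Otherwise $y^3$ appears, so $j:=w_y-2w_z$ is an integer with $j\ge\delta-1$. One of $z^4$, $z^5$, $yz^3$, $xz^2$ also appears. Accordingly
\begin{align}\label{eqn:defect}
2w_z+2j+\delta,\qquad w_z+2j+\delta,\qquad w_z+j+\delta\qquad\textrm{or}\qquad w_z+j
\end{align}
is an integer $\le1$, and it equals $1$ exactly when the monomial lies in $\bar h\bar F$.

Suppose $j\ge0$. Then (\ref{eqn:defect}) and $w_y>1$ give $(w_y,w_z)=(2,1)$, and $\bar h=z$ by (\ref{eqn:h}). So $y^3$, of weight $N$, does not lie in $\bar h\bar F$, whence $\delta=0$. Now $\bar\phi_w\equiv x^2+cy^3$ modulo $z$ with $c\neq0$, which is (b).

Suppose $j=-1$. Then $\delta=0$, $w_z>1$ and $y^3$ lies in $\bar h\bar F$. By (\ref{eqn:h}) and $w_z<w_y<2w_z$, we have $\bar h=y$. So none of $z^4$, $z^5$, $xz^2$ lies in $\bar h\bar F$. By (\ref{eqn:defect}), $(w_x,w_y,w_z)=(5,3,2)$ and the monomial is $yz^3$ or $z^5$. For $yz^3$ we have $\bar F\equiv z^3$ modulo $y$, which is (a). For $z^5$ we have $\bar\phi_w\equiv x^2+cz^5$ modulo $y$ with $c\neq0$, which is (b). The claim is proved.

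Take $u:=F$ as a fifth coordinate, of weight $\wt F+1$. The relations $F-u$ and $hu+\sum_{d\ge w}\phi_d$ have initial forms $F$ and $hu+\phi_w$. These define a complete intersection $R''$ of dimension three. The locus $h=0$ in $\Spec R''$ is $\Gamma\times\bA^1$, so $h$ is a non-zero-divisor in $R''$. Thus
\begin{align*}
R''\subset R''[h^{-1}]=R'[h^{-1}]\subset R[h^{-1}].
\end{align*}
Lemma \ref{lem:criterion} gives $R=R''$, which is a domain.
\end{proof}

When $\kappa\ge1$, we replace $x$ with $x+p/2$ and rename $g$, so that
\begin{align*}
\phi=x^2+g(s,y,z),\qquad\ord_{E_i}x=w_y+w_z-1+\kappa\quad\textrm{for all $i$}.
\end{align*}
The property (\ref{eqn:adapted}) remains valid for series in $y,z$.

\begin{lemma}\label{lem:one}
If $\kappa=1$, then the case \textup{(\ref{itm:five})} holds and $m\le5$.
\end{lemma}

\begin{proof}
We give $x$ the weight $w_y+w_z$. Then $J(s,y,z)=tx$ in $A$ up to a unit, and $x$ is non-zero on every component. So $s,y,z$ have transcendence degree two on every component. Let $F\in k[s,y,z]$ be the reduced equation of the closure of the image of $\Spec R$ in $\bA^3$, and let $e$ be its weight. Take $u:=F$ with weight $e+1$, so that $tu=F$ in $A$. The Jacobians of $u$ with two of $s,y,z$ are the products of $x$ with the partial derivatives of $F$, up to units. Hence $u$ is transcendental over $s,y,z$ on every component, and
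\begin{align*}
U:=k[s,y,z,u]/(F)
\end{align*}
injects into $R$. We apply Lemma \ref{lem:criterion} to $s,y,z,u$ and the relation $F-u$. Since $\ord g=N$, $g$ is represented by a series in $s,y,z,u$ of weighted order $N$. Substituting $u=F$, we see that
\begin{align}\label{eqn:divisible}
F^i\ \textrm{divides}\ g_{N-i}\qquad\textrm{for all $i\ge1$}.
\end{align}
Set $\hat g:=\sum_{i\ge0}u^ig_{N-i}/F^i$. We have the relation $x^2+\hat g+\sum_{d>N}g_d$, with initial form $x^2+\hat g$.

It suffices to show that $-\hat g$ is not a square in the function field of any irreducible component of $\Spec U$. Indeed, $U[x]/(x^2+\hat g)$ then injects into $R$, and equals $R$ by Lemma \ref{lem:criterion}. The components then correspond to the factors of $F$, and there are at most five of them by (\ref{eqn:divisible}) and Lemma \ref{lem:monomial}(\ref{itm:low}).

By Lemma \ref{lem:monomial}(\ref{itm:low}), $\wt g<N$. Suppose first that $F^2$ does not divide the initial form of $g$. By (\ref{eqn:divisible}), $\hat g=g_N+ug_{N-1}/F$, and the coefficient of $u$ is non-zero on some component. On it $x$ is transcendental over $s,y,z$. By (G2) this holds on all components, so $\hat g$ has degree one in $u$ on each of them, and $-\hat g$ is not a square.

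Suppose next that $F^2$ divides the initial form of $g$. Then $2e\le\wt g<N$. The polynomial $\bar F$ is non-zero, since $s$ vanishes on no component, and it has no linear term by (\ref{eqn:adapted}). As $e<w_y+w_z$, we get $\bar F=z^l$ with $l\ge2$. Thus $\wt g\ge4w_z$, and every monomial of weight $N-i$ in $\bar g$ with $i\ge1$ is divisible by $z^{2i}$. This excludes $z^3$ and $y^2z$ from $\bar g$. If $yz^2$ appeared, then $w_y=1$ and $\wt g\ge4w_z>N-2$. So $yz^2$ would lie in the initial form of $g$, which is divisible by $z^4$ modulo $s$. This is absurd.

By Lemma \ref{lem:monomial}(\ref{itm:list}), $\bar g$ contains $y^3$, which must have weight at least $N$. So $j:=w_y-2w_z$ is a non-negative integer. It also contains $z^4$, $z^5$ or $yz^3$, which gives $2w_z+2j\le2$, $w_z+2j\le2$ or $w_z+j\le1$ respectively. Hence $j=0$, and $e<3w_z$ shows that $e=2w_z=w_y$. As $F$ has no linear term $y$, it lies in $k[s,z]$. Every irreducible component of $\Spec U$ is therefore the product of a curve and $\bA^2_{yu}$. On it $\hat g$ has degree exactly three in $y$, so $-\hat g$ is not a square.
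\end{proof}

\begin{lemma}\label{lem:two}
$\kappa$ is at most one.
\end{lemma}

\begin{proof}
Write $E|_{S_Y}=\sum m_CC$. Each $m_C$ is a positive integer, and each $C$ corresponds to an exceptional curve of the minimal resolution of $S$. For a semi-invariant $h\in\bar O$ of character $j$, set $v_C(h):=\frac{1}{n}\ord_Ch^n$ and $\nu_C:=v_C/m_C$. Since $Y$ is smooth at the generic point of $C$, we have $v_C(h)\in m_Cj\alpha+\bZ$. The sheaf $\cO_Y(L_\lambda)/\cO_Y(L_\lambda-S_Y)$ is Cohen--Macaulay, hence divisorial on $S_Y$, and its sections lift to $Y$ by Lemma \ref{lem:Gorenstein}(\ref{itm:vanishing}). Therefore
\begin{align}\label{eqn:floor}
o(h)=\max\{d\in j\alpha+\bZ\mid d\le\nu_C(h)\ \textrm{for all $C$}\}.
\end{align}

The surface $S^\sharp$ is of type $D$ or $E$. If $n>1$, then the cyclic cover $S^\sharp\to S$, which is \'etale outside $P$, is $D_{l+1}\to D_{2l}$, $E_6\to E_7$ or $D_4\to E_6$; compare \cite[(6.4)]{R87}. We bring $\bar g$ to its usual normal form in semi-invariant coordinates $\eta,\zeta$ of $k[[y,z]]$. Assume $\kappa\ge2$ and set $\xi:=w_y+w_z+1$, which is congruent to $\ord x$ modulo $\bZ$. By $\ord x\ge\xi$ and (\ref{eqn:adapted}),
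\begin{align}\label{eqn:xi}
\nu_C(x)\ge\xi\ \ \textrm{for all $C$},\qquad o(\zeta)+o(\eta)\le\xi-1.
\end{align}
We compare this with the triples $v_C(\zeta,\eta,x)$, read off from the minimal resolution of $S$.

\smallskip
\emph{Type $D$, $n\le2$.} Here $\bar g=\eta^2\zeta+\zeta^l$, and for $n=2$ the action changes the signs of $x,\eta$. The triples are $(2,\frac{i}{n},\frac{i}{n}+1)$ with integers $i\ge1$ along the chain, and $(1,\frac{l}{2},\frac{l}{2})$ or $(1,\frac{l-1}{2},\frac{l+1}{2})$ on the two short arms. Thus $\nu_C(\eta)\ge\nu_C(x)-1$. As $x$ and $\eta$ have the same character, $o(\eta)\ge\xi-1$ by (\ref{eqn:floor}), contrary to (\ref{eqn:xi}).

\smallskip
\emph{Type $D_4$, $n=3$.} Here $\bar g=\eta^3+\zeta^3$, and $x$, $\eta\zeta$ are invariant. Up to exchanging $\eta$ and $\zeta$, the triples are $(\frac23,\frac43,1)$, $(1,1,2)$, $(\frac43,\frac53,2)$, $(2,2,3)$. As $\xi$ is an integer $\ge2$, all $m_C$ equal one, and $o=\min_Cv_C$. Now (\ref{eqn:xi}) gives first $\xi\ge3$ and then $\xi\ge5$, which exceeds every $v_C(x)$.

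\smallskip
\emph{Type $E_6$, $n=2$.} Here $\bar g=\eta^3+\zeta^4$, and the action changes the signs of $x,\zeta$. The triples are
\begin{align*}
(\tfrac32,1,\tfrac32),\ (1,2,2),\ (2,2,3),\ (\tfrac32,2,\tfrac72),\ (2,3,4),\ (\tfrac52,3,\tfrac92),\ (3,4,6).
\end{align*}
We start from $o(\zeta)\ge\frac12$, $o(\eta)\ge1$ and $\xi\ge\frac52$, and apply (\ref{eqn:floor}) and (\ref{eqn:xi}) repeatedly. We obtain the successive lower bounds $(1,2)$, $(\frac32,3)$, $(\frac52,4)$ for $(o(\zeta),o(\eta))$, and $4$, $\frac{11}{2}$, $\frac{15}{2}$ for $\xi$. The last exceeds every $v_C(x)$.

\smallskip
\emph{Type $E$, $n=1$.} The triples are
\begin{align*}
\eta^3+\zeta^4:&\quad(1,2,2),\ (2,2,3),\ (2,3,4),\ (3,4,6),\\
\eta^3+\eta\zeta^3:&\quad(1,3,3),\ (2,2,3),\ (2,3,5),\ (2,4,5),\ (3,4,6),\ (3,5,7),\ (4,6,9),\\
\eta^3+\zeta^5:&\quad(2,2,3),\ (2,4,5),\ (3,4,6),\ (3,5,8),\\
&\quad(4,6,9),\ (4,7,10),\ (5,8,12),\ (6,10,15).
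\end{align*}
The integer $\xi$ lies in $[3,15]$, and $m_C\le v_C(x)/\xi$. By (\ref{eqn:floor}) we obtain the following bounds.
\begin{center}
\begin{tabular}{c|cccccccc}
$\xi$&$3$&$4$&$5$&$6$&$7,8$&$9,10$&$11,12$&$13,14,15$\\
\hline
$o(\zeta)\ge$&$1$&$1$&$2$&$2$&$3$&$4$&$5$&$6$\\
$o(\eta)\ge$&$2$&$2$&$3$&$4$&$5$&$6$&$8$&$10$
\end{tabular}
\end{center}
They contradict (\ref{eqn:xi}) unless $\xi=4$. In that case $(w_y,w_z)=(2,1)$, and the list shows $\nu_C(\zeta)\ge\frac32$ and $\nu_C(\eta)\ge\frac52$ for all $C$. By (\ref{eqn:adapted}), $\eta$ has no linear term $z$, so $y\in(\eta,\zeta^2)$. Hence $\nu_C(z)\ge\frac32$ and $\nu_C(y)\ge\frac52$, so that $z^2=yz=0$ in $T$. Moreover $T_1=kz$ and $T_2=ky$.

As $R$ is reduced, $0\neq z^2\in sR_{2-\alpha}$, so the integer $\alpha$ is $1$ or $2$. If $\alpha=2$, then $z^2$ is a non-zero multiple of $s$, so $z$ is a non-zero-divisor. A relation $yz=csz$ then gives $y=cs$ in $R$, which is false.

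If $\alpha=1$, then $R_1$ has the basis $s,z$ and $R_2$ has the basis $s^2,sz,y$. The function $z/s$ satisfies a quadratic equation, and takes exactly two constant values $c_1,c_2$ on the components. Let $V_i$ be the union of the components on which $z/s=c_i$. This partition is intrinsic, since it is defined by the kernels of the restrictions of $R_1$. So $V_1$ and $V_2$ are exchanged by conjugacy. From $yz\in sR_2$ we get $(z-cs)y\in k[s,z]$ for some $c\in k$, say with $c\neq c_1$. Then the restriction of $R_2$ to $V_1$ has dimension one. The same holds for $V_2$, and $\dim R_2\le2$, a contradiction.
\end{proof}

Lemmas \ref{lem:dichotomy} to \ref{lem:two} prove Theorem \ref{thm:ring}.

\medskip
It remains to find the surface $S$ for a $G$-divisorial contraction. We recall three results of Kawakita on a divisorial contraction $(Z\supset D)\to(V\ni Q)$ with $D$ prime, of discrepancy $\beta$, to a point $Q$ of index $r$. No $\bQ$-factoriality is assumed in them.
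\begin{itemize}
\item[(K1)]
A general member of $|-K_Z|$ has only Du Val singularities; see \cite{K03} and \cite[Theorem 1.4]{K05}.
\item[(K2)]
If $Q$ is c$Ax/4$ or c$D/3$, then $\beta=1/r$. If $Q$ is c$A/r$ with $r\ge2$ and its basket has $l$ points, then $\beta\le l/r$. This follows from \cite[Theorem 1.1]{K05}: in the latter case the equation is $x_1x_2+g(x_3^r,x_4)$, where $\wt x_4=1$, $\wt g$ is a positive multiple of $r\beta$, and $g(0,x_4)$ has order $l$. The case $l=1$ of a quotient singularity is due to Kawamata \cite{Km96}.
\item[(K3)]
We have $0<\beta D^3=2-\sum_qv_q(r_q-v_q)/r_q$ with integers $1\le v_q\le r_q/2$. Here $q$ runs over the points of the basket of $Z$ at which $D$ is not Cartier, and $r_q$ is the index of $q$. The product of $D^3$ and the least common multiple of the $r_q$ is an integer \cite[Theorem 2.3, Lemma 2.4]{K05}. If $D$ is not Cartier at a point of $Z$ of type other than c$Ax/4$, then its whole basket contributes, with $r_q$ equal to its index.
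\end{itemize}

\begin{lemma}\label{lem:elephant}
Let $f\colon Y\to X$ be a projective birational morphism of terminal three-folds whose exceptional locus is a reduced divisor $E=\sum_{i=1}^mE_i$ contracted to $P$. Suppose that $-K_Y$ is $f$-ample and $K_Y=f^*K_X+\alpha E$. Then some $S\in|-K_X|$ is Du Val at $P$ and has $\ord_{E_i}S=\alpha$ for all $i$. If $m\ge2$, then $\alpha\le1$ or $\alpha=2$.
\end{lemma}

\begin{proof}
By the proof of Corollary \ref{cor:small}, we may assume $\alpha>1$. For a large and divisible $b$, let $bH$ be the push-forward of a general member of $|-bK_Y|$. The pair $(X,H)$ is klt and canonical, and the $E_i$ are its only exceptional divisors of discrepancy zero.

For a non-empty $I\subset\{1,\ldots,m\}$, let $Y_I$ be the model (\ref{eqn:model}) of the $E_i$ with $i\in I$, and set $E_I:=\sum_{i\in I}E_i$. For a large and divisible $d$, the sections of $\cO_Y(-dE)$ embed each $E_i$, so no $E_i$ with $i\in I$ is contracted on $Y_I$. For $j\notin I$, one of these sections vanishes on $E_I$ but not on $E_j$. This function has order at least $d+1$ along $E_I$ and order $d$ along $E_j$. Hence the divisor $E_I$ on $Y_I$ satisfies
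\begin{align}\label{eqn:between}
0<\ord_{E_j}E_I<1.
\end{align}
The discrepancy $\alpha(1-\ord_{E_j}E_I)$ of $E_j$ over $Y_I$ is thus positive. So is that of any other exceptional divisor, by the choice of $H$. Therefore $Y_I$ is terminal.

In particular $Y_1:=Y_{\{1\}}\to X$ is a divisorial contraction with prime exceptional divisor. Take a Du Val member $S_1\in|-K_{Y_1}|$ by (K1). Being normal, it does not contain $E_1$. Its image $S$ is Du Val, since $(Y_1,S_1)$ is plt and crepant over $(X,S)$, and $\ord_{E_1}S=\alpha$. We have to show that each $E_j$ with $j\neq1$ has discrepancy zero with respect to $(Y_1,S_1)$. Replacing $Y$ with $Y_{\{1,j\}}$ and choosing $H$ anew, we may assume $m=j=2$.

By (\ref{eqn:between}), the centre of $E_2$ on $Y_1$ is a point $Q$ at which $E_1$ is not Cartier. Let $r$ be its index. The divisor $rE_1$ is Cartier at $Q$ by \cite[Corollary 5.2]{Km88}, so $r\ge2$, and $E_2$ has discrepancy
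\begin{align*}
\beta=\alpha i/r\qquad\textrm{with an integer $1\le i<r$}
\end{align*}
over $Y_1$. For the pair formed by $Y_1$ and the strict transform of $H$, $E_2$ is the only exceptional divisor of discrepancy zero. So the model of $E_2$ over $Y_1$ is terminal, and it is a divisorial contraction to $Q$ of discrepancy $\beta$. Note that $r\beta=\alpha i$ is an integer greater than one.

Suppose $r\ge3$. By (K2), $Q$ is c$A/r$ and its basket has $l\ge r\beta$ points. Each contributes at least $2/3$ to the sum in (K3) for $Y_1\to X$, so $l\le2$. Hence $\beta=2/r$ and $\alpha=2$.

Suppose $r=2$, so that $\alpha=2\beta$ is an integer. By (K2), $Q$ is not a quotient singularity, so it contributes at least two terms $1/2$ to the same sum. Apart from these two, there is room for at most one term, of form $(r'-1)/r'$. Thus $\alpha E_1^3=1/r'$ for some $r'\ge1$, and $2r'E_1^3$ is a positive integer. Hence $\alpha=2$ and $\beta=1$.

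In both cases $\beta\le1$. The surface $S_1$ passes through the non-Gorenstein point $Q$, so the discrepancy of $E_2$ with respect to the canonical pair $(Y_1,S_1)$ is an integer in $[0,1)$.
\end{proof}

\begin{remark}\label{rmk:examples}
The following examples show that the bounds are sharp and that conjugacy is needed. Their singularities are found by the Jacobian criterion.
\begin{enumerate}
\item
Over $\bQ$, blow up $x^2+y^3+z^5-2s^5=0$ with $\wt(x,y,z,s)=(3,2,1,1)$. The ring $A$ is defined by $t(x^2+y^3)+z^5-2s^5$. The singularities of $Y$ are $\frac12(1,1,1)$, $\frac13(1,1,2)$ and an isolated c$A_4$ point. This is a divisorial contraction over $\bQ$ with $\alpha=1$ and with five geometric components.
\item
Over $\bR$, blow up $y^2+s^2-u=x^2+zu+s^3+z^6=0$ with $\wt(x,y,z,s,u)=(3,2,1,2,5)$. Geometrically $Y$ has two ordinary double points and a point $\frac15(3,2,2)$. This is a divisorial contraction over $\bR$ with $\alpha=2$ and with two geometric components, and $R$ needs five generators.
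\item
Set $g=z^5+s^5$ and $\wt(x,y,z,s,u,v,t)=(2,1,1,1,3,4,-1)$. The five Pfaffians
\begin{align*}
yz-tu,\quad xz-tv,\quad x^2+yu+tg,\quad xu-yv,\quad xv+u^2+zg
\end{align*}
define the ring $A$ of a morphism $Y\to X=(x^2+y^2z+g=0)$. The reduced divisor $E$ has the two components $z=0$ and $x=y=0$, both of discrepancy one. The singularities of $Y$ are an ordinary double point and a point $\frac14(1,1,3)$. So Lemma \ref{lem:elephant} applies, but $R$ needs six generators and is not a complete intersection. Hence Theorem \ref{thm:ring} fails without conjugacy, even for terminal $Y$.
\end{enumerate}
\end{remark}

We finally deduce Theorem \ref{thm:main}. Over an algebraic closure of $k$, the components of $E$ are conjugate under $G$ and the Galois group. So they have a common discrepancy, $-E$ is $f$-ample and $Y=\Proj\bigoplus_{d\ge0}O_0^d$. Lemma \ref{lem:elephant} and Theorem \ref{thm:ring} apply, and give $m\le5$. The ring $R$ is defined over $k$ and its formation commutes with field extension. Hence $R_+/R_+^2$ has dimension $l\le5$ over $k$, where $R_+$ is the irrelevant ideal. For $0\le j<n$, the group $G$ acts on $O_j^d\subset\cO_{X,P}(-jK_X)$ and on its quotient $(R_+/R_+^2)_{(d,j)}$. By Maschke's theorem, each of these quotient maps has a $G$-equivariant section. Bases of the images of the sections give $l$ semi-invariants over $k$ whose classes generate $R$, and these are the required coordinates.

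\begin{thebibliography}{99}
\bibitem{AL89}
B. Ang\'eniol and M. Lejeune-Jalabert, \emph{Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en Cours \textbf{38}, Hermann, 1989.
\bibitem{BCHM}
C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.
\bibitem{CCC}
H.-K. Chen, J.-J. Chen and J. A. Chen, \emph{On the divisorial contractions to curves of threefolds}, arXiv:2411.16146.
\bibitem{H99}
T. Hayakawa, \emph{Blowing ups of $3$-dimensional terminal singularities}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 515--570.
\bibitem{H00}
T. Hayakawa, \emph{Blowing ups of $3$-dimensional terminal singularities, II}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 423--456.
\bibitem{H05}
T. Hayakawa, \emph{Divisorial contractions to $3$-dimensional terminal singularities with discrepancy one}, J. Math. Soc. Japan \textbf{57} (2005), 651--668.
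\bibitem{H}
T. Hayakawa, \emph{Divisorial contractions to c$D$ points} and \emph{Divisorial contractions to c$E$ points}, preprints.
\bibitem{K03}
M. Kawakita, \emph{General elephants of three-fold divisorial contractions}, J. Amer. Math. Soc. \textbf{16} (2003), 331--362.
\bibitem{K05}
M. Kawakita, \emph{Three-fold divisorial contractions to singularities of higher indices}, Duke Math. J. \textbf{130} (2005), 57--126. We follow the numbering of arXiv:math/0306065.
\bibitem{K12}
M. Kawakita, \emph{Supplement to classification of threefold divisorial contractions}, Nagoya Math. J. \textbf{206} (2012), 67--73.
\bibitem{K24}
M. Kawakita, \emph{Complex algebraic threefolds}, Cambridge University Press, 2024.
\bibitem{Km88}
Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.
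\bibitem{Km96}
Y. Kawamata, \emph{Divisorial contractions to $3$-dimensional terminal quotient singularities}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.
\bibitem{KM98}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{R87}
M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.
\bibitem{Y18}
Y. Yamamoto, \emph{Divisorial contractions to c$DV$ points with discrepancy greater than $1$}, Kyoto J. Math. \textbf{58} (2018), 529--567.
\end{thebibliography}

\end{document}
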